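\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lo}{\Lambda^\circ}
\newcommand{\pd}{\partial}

\title[Transition density on the Thoma simplex]{A short proof of the transition density formula for diffusions on the Thoma simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Korotkikh (2018) proved that the diffusions of Borodin and Olshanski on the Thoma simplex have continuous transition densities with respect to the z-measures, and expanded these densities in Jack symmetric functions. His argument rests on Laguerre symmetric functions. A recent argument of L.~Zhou and Y.~Zhou rests on a dual death process and the Martin boundary of the Jack graph.

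We give a proof that needs none of these tools. We obtain the $L^2$ scalar product of the z-measure as a limit of scalar products that are diagonal in the Jack basis. The expansion then follows by writing one finite-dimensional reproducing kernel in two orthonormal bases.
\end{abstract}

\maketitle

\section{Introduction}

The infinitely-many-neutral-alleles model of Ethier and Kurtz \cite{EK} is a diffusion on the Kingman simplex whose stationary law is the Poisson--Dirichlet distribution. Its transition density was computed by Ethier \cite{Et}. Feng, Sun, Wang and Xu \cite{FSWX} carried the computation over to the two-parameter diffusions of Petrov \cite{Pe1}.

Both models are degenerations of the diffusions $X_{z,z',\theta}$ on the Thoma simplex, which are due to Borodin and Olshanski \cite{BO} for $\theta=1$ and to Olshanski \cite{Ol} for all $\theta>0$. Korotkikh \cite{Ko} showed that $X_{z,z',\theta}$ has a continuous transition density with respect to its stationary law, the z-measure, and found an explicit series for it. His proof lifts the z-measure to the Thoma cone and uses the orthogonality of the Laguerre symmetric functions there. That orthogonality is obtained by analytic continuation from the multivariate Laguerre polynomials \cite{BF}.

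A second approach goes through duality. It was developed for Petrov's diffusions in \cite{GRSZ}, for $\theta=1$ by Y.~Zhou \cite{Zh}, and for all $\theta$ by L.~Zhou and Y.~Zhou \cite{ZZ}, whose paper is the closest to ours. It starts from a short commutator computation, which gives the action of the generator on Jack functions. To pass from this to a continuous density, \cite{ZZ} uses the Jack moments of the z-measure, the nonnegativity of Jack functions on the simplex, the asymptotic theorem of Kerov, Okounkov and Olshanski \cite{KOO}, a death process entering from infinity, and the hook formulas.

We give a simpler proof of Korotkikh's theorem, which is Theorem \ref{result} below, for the whole range of parameters in \cite{Ko}. We keep the commutator computation of \cite{ZZ} and prove it again in Lemmas \ref{adjoint} and \ref{generator}. None of the five further ingredients is used. About the process we need only that it exists and has an invariant probability measure. About Jack functions we need their orthogonality, their eigenvalue equation, and which terms can occur in the Pieri rule.

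The new step is Proposition \ref{key}. We construct a scalar product on polynomials out of Jack functions, and we show that it is the $L^2$ product of the invariant measure. For this it suffices to know that all multiplication operators are symmetric. Multiplication by the second power sum is symmetric because it is the leading term of the Laplace--Beltrami operator in large degree. The other power sums are produced from the second one by commutators with the generator.

Sections \ref{JackS} and \ref{ThomaS} list the facts that we quote. The scalar product is studied in Section \ref{ProductS}, and the theorem is proved in Section \ref{ExpansionS}. Section \ref{ErgodicS} records two known consequences.

\section{Preliminaries on Jack symmetric functions}
\label{JackS}

Fix $\theta>0$. Let $\Lambda=\R[p_1,p_2,\dots]$ be the algebra of symmetric functions, graded by $\deg p_k=k$, and let $\Lambda_n$ be its component of degree $n$. We write $\pd_k=\pd/\pd p_k$ and $(x)_n=x(x+1)\cdots(x+n-1)$. For a partition $\rho$ with $l(\rho)$ parts, of which $m_i$ are equal to $i$, put $p_\rho=\prod_i p_i^{m_i}$ and $z_\rho=\prod_i i^{m_i}m_i!$. The Jack scalar product is
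\[
\langle p_\rho,p_\nu\rangle_\theta=\delta_{\rho,\nu}\,z_\rho\,\theta^{-l(\rho)}.
\]
The adjoint of multiplication by $p_1$ with respect to it is $\theta^{-1}\pd_1$.

The $\theta$-content of a box $\square=(i,j)$ of a Young diagram is $c_\theta(\square)=(j-1)-\theta(i-1)$. We set
\[
e_\lambda=\sum_{\square\in\lambda}c_\theta(\square),\qquad
(z)_{\lambda,\theta}=\prod_{\square\in\lambda}\bigl(z+c_\theta(\square)\bigr).
\]
We use three standard properties of the Jack functions $P_\lambda=P_\lambda(\,\cdot\,;\theta)$. See \cite[VI.6, VI.10]{Ma} and \cite[Theorems 3.1 and 6.1]{St}; conventions are compared in Appendix A.

\begin{itemize}
\item[(J1)] The $P_\lambda$ with $|\lambda|=n$ form an orthogonal basis of $\Lambda_n$. We put $b_\lambda=\langle P_\lambda,P_\lambda\rangle_\theta^{-1}$.
\item[(J2)] $\langle p_1P_\mu,P_\lambda\rangle_\theta=0$ unless $\lambda$ is obtained from $\mu$ by adding one box.
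\item[(J3)] $\Delta P_\lambda=e_\lambda P_\lambda$, where $\Delta$ is the Laplace--Beltrami operator
\end{itemize}
\begin{equation}
\label{Delta}
\Delta=\frac12\sum_{i,j\geq1}ij\,p_{i+j}\pd_i\pd_j+\frac\theta2\sum_{i,j\geq1}(i+j)p_ip_j\pd_{i+j}+\frac{1-\theta}2\sum_{i\geq1}i(i-1)p_i\pd_i.
\end{equation}

\section{Diffusions on the Thoma simplex}
\label{ThomaS}

The Thoma simplex $\Omega$ consists of the pairs $\omega=(\alpha,\beta)$ of nonincreasing sequences of nonnegative numbers with $\sum_i\alpha_i+\sum_j\beta_j\leq1$. It is compact in the product topology. Let $F\mapsto F^\circ$ be the algebra homomorphism $\Lambda\to C(\Omega)$ given by
\[
p_1^\circ=1,\qquad p_k^\circ(\omega)=\sum_i\alpha_i^k+(-\theta)^{k-1}\sum_j\beta_j^k\quad(k\geq2).
\]
The functions $p_2^\circ,p_3^\circ,\dots$ are algebraically independent, and the algebra $\Lo$ that they generate is dense in $C(\Omega)$, see \cite[Sections 1.2 and 9]{Ol}. Let $\Lo_{\leq n}$ be the space of polynomials in these functions of degree at most $n$, where $\deg p_k^\circ=k$, and let $\Lo_{\leq-1}=0$. Looking at monomials, we see that
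\begin{equation}
\label{bijection}
F\mapsto F^\circ\quad\text{is a linear bijection}\quad\Lambda_n\to\Lo_{\leq n}.
\end{equation}

As in \cite{Ko}, the pair $(z,z')$ is taken from one of two series:
\begin{itemize}
\item the \emph{principal series}: $z\in\mathbb C\setminus\R$ and $z'=\bar z$;
\item the \emph{complementary series}: $\theta$ is rational, and $z,z'$ lie in the same connected component of $\R\setminus(\Z+\theta\Z)$.
\end{itemize}
In both cases $z+z'$ and $zz'$ are real, and there is $\delta\in(0,1]$ such that $(z+a)(z'+a)\geq\delta$ for all $a\in\Z+\theta\Z$. Indeed, in the first case this product is at least $(\operatorname{Im}z)^2$. In the second case its two factors have the same sign and are bounded away from $0$. Consequently
\begin{equation}
\label{weights}
w_\lambda:=(z)_{\lambda,\theta}(z')_{\lambda,\theta}\geq\delta^{|\lambda|},\qquad \tau:=\theta^{-1}zz'>0,
\end{equation}
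and the numbers $\kappa_m:=m(m-1+\tau)$ satisfy $0=\kappa_0<\kappa_1<\kappa_2<\cdots$.

The pregenerator is the following operator on $\Lo$, where $\pd_i^\circ=\pd/\pd p_i^\circ$:
\begin{multline}
\label{A}
A=\sum_{i,j\geq2}ij\,(p^\circ_{i+j-1}-p^\circ_ip^\circ_j)\pd^\circ_i\pd^\circ_j
+\theta\sum_{i,j\geq1}(i+j+1)p^\circ_ip^\circ_j\pd^\circ_{i+j+1}\\
+\sum_{i\geq2}i\Bigl[\bigl((1-\theta)(i-1)+z+z'\bigr)p^\circ_{i-1}-(i-1+\tau)p^\circ_i\Bigr]\pd^\circ_i.
\end{multline}

\begin{theo}[{\cite[Theorem 1.1]{Ol}}]
\label{existence}
The closure of $A$ generates a Feller semigroup $T(t)$ on $C(\Omega)$. This semigroup has a unique invariant probability measure $M$.
\end{theo}

The corresponding process is $X_{z,z',\theta}$, and $M$ is the \emph{z-measure}. We take nothing else from the construction of the process.

\section{A scalar product on symmetric functions}
\label{ProductS}

By (J1) and \eqref{weights}, the formula
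\[
\langle P_\lambda,P_\mu\rangle_*=w_\lambda\langle P_\lambda,P_\mu\rangle_\theta
\]
defines a positive definite scalar product on $\Lambda$. By (J3), the operator $\Delta$ is symmetric with respect to it. Put
\[
D=\theta^{-1}\pd_1,\qquad B=[[D,\Delta],\Delta]+(z+z')[D,\Delta]+zz'D.
\]
The operator $B$ lowers the degree by one.

The next two lemmas restate \cite[Lemmas 3.1 and 3.2]{ZZ}, and they are proved in the same way. The resulting formula for $AP_\lambda^\circ$ goes back to \cite{BO} when $\theta=1$. The operator $B$ is one of the Kerov operators studied in \cite{Pe2}.

\begin{lem}
\label{adjoint}
For all $F,G\in\Lambda$ we have $\langle p_1F,G\rangle_*=\langle F,BG\rangle_*$.
\end{lem}
\begin{proof}
Take $F=P_\mu$ and $G=P_\lambda$, and put $a=e_\lambda-e_\mu$. By (J1) and (J3), for every operator $Y$ we have $\langle P_\mu,[Y,\Delta]P_\lambda\rangle_\theta=a\langle P_\mu,YP_\lambda\rangle_\theta$. Therefore
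\[
\langle P_\mu,BP_\lambda\rangle_*=w_\mu(z+a)(z'+a)\langle p_1P_\mu,P_\lambda\rangle_\theta.
\]
By (J2), the last factor vanishes unless $\lambda/\mu$ is a single box. In that case $a$ is the content of the box, so $w_\mu(z+a)(z'+a)=w_\lambda$.
\end{proof}

\begin{lem}
\label{generator}
For $F\in\Lambda_n$ we have $(BF)^\circ=(A+\kappa_n)F^\circ$.
\end{lem}
\begin{proof}
In this proof $d_i=i\pd_i$, $p_0=0$, and all sums are over positive indices. Differentiating the coefficients of \eqref{Delta} in $p_1$ gives $[D,\Delta]=V$, where $V=\sum p_id_{i+1}$. Since $[V,p_i]=ip_{i-1}$ and $[V,d_i]=-id_{i+1}$, the three sums in \eqref{Delta} satisfy
\begin{align*}
\Bigl[V,\sum p_{i+j}d_id_j\Bigr]&=\sum\bigl((i+j)-(i-1)-(j-1)\bigr)p_{i+j-1}d_id_j,\\
\Bigl[V,\sum p_ip_jd_{i+j}\Bigr]&=\sum\bigl((i+1)+(j+1)-(i+j)\bigr)p_ip_jd_{i+j+1},\\
\Bigl[V,\sum(i-1)p_id_i\Bigr]&=\sum\bigl(i(i+1)-i(i-1)\bigr)p_id_{i+1}.
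\end{align*}
The coefficients on the right are $2$, $2$ and $2i$. Hence
\[
B=\tau d_1+\sum p_{i+j-1}d_id_j+\theta\sum p_ip_jd_{i+j+1}+\sum\bigl((1-\theta)i+z+z'\bigr)p_id_{i+1}.
\]
The Euler operator $E=\sum p_id_i$ acts on $\Lambda_n$ as $n$. So $\kappa_n$ is the value on $\Lambda_n$ of
\[
E(E-1+\tau)=\sum p_ip_jd_id_j+\sum(i-1+\tau)p_id_i.
\]
In the difference $p_1B-E(E-1+\tau)$ all terms containing $d_1$ cancel, and setting $p_1=1$ in the remaining terms gives \eqref{A}.
\end{proof}

Let $W_n$ be the kernel of $A+\kappa_n$ in $\Lo_{\leq n}$. By Lemma \ref{generator}, the operator $A+\kappa_n$ maps $\Lo_{\leq n}$ into $\Lo_{\leq n-1}$. Induction on $n$ now gives
\begin{equation}
\label{decomposition}
\Lo_{\leq n}=W_0\oplus W_1\oplus\dots\oplus W_n.
\end{equation}
Indeed, if this holds for $n-1$, then $A+\kappa_n$ is invertible on $\Lo_{\leq n-1}$, and so its kernel $W_n$ is a complement to $\Lo_{\leq n-1}$. Note that $W_0=\R$ and $W_1=0$.

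Use \eqref{bijection} to transfer $\langle\cdot,\cdot\rangle_*$ from $\Lambda_n$ to $\Lo_{\leq n}$, and call the result $\langle\cdot,\cdot\rangle_n$. Since $(p_1F)^\circ=F^\circ$, Lemmas \ref{adjoint} and \ref{generator} combine into
\begin{equation}
\label{recursion}
\langle f,g\rangle_n=\langle f,(A+\kappa_n)g\rangle_{n-1},\qquad f\in\Lo_{\leq n-1},\quad g\in\Lo_{\leq n}.
\end{equation}

\begin{lem}
\label{limit}
There is a positive definite scalar product $(\cdot,\cdot)$ on $\Lo$ such that the spaces $W_m$ are mutually orthogonal and
\begin{equation}
\label{comparison}
\langle f,g\rangle_n=(n-m)!\,(\tau)_{n+m}\,(f,g),\qquad f\in\Lo_{\leq n},\quad g\in W_m,\quad m\leq n.
\end{equation}
Moreover, for all $f,g\in\Lo$,
\begin{equation}
\label{limitformula}
(f,g)=\lim_{n\to\infty}\frac{\langle f,g\rangle_n}{n!\,(\tau)_n}.
\end{equation}
\end{lem}
\begin{proof}
Let $f\in W_k$ and $g\in W_m$ with $k\leq m\leq n$. Apply \eqref{recursion} $n-m$ times and use $\kappa_j-\kappa_m=(j-m)(j+m-1+\tau)$:
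\[
\langle f,g\rangle_n=\langle f,g\rangle_m\prod_{j=m+1}^n(\kappa_j-\kappa_m)=(n-m)!\,(\tau)_{n+m}\,\frac{\langle f,g\rangle_m}{(\tau)_{2m}}.
\]
If $k<m$, one more application gives $\langle f,g\rangle_m=0$. Thus \eqref{decomposition} is orthogonal for $\langle\cdot,\cdot\rangle_n$. We get \eqref{comparison} by declaring the $W_m$ orthogonal and setting $(f,g)=\langle f,g\rangle_m/(\tau)_{2m}$ on $W_m$. Finally, \eqref{limitformula} holds because, for fixed $m$,
\[
\frac{(n-m)!\,(\tau)_{n+m}}{n!\,(\tau)_n}=\frac{(\tau+n)_m}{(n-m+1)_m}\longrightarrow1.\qedhere
\]
\end{proof}

\begin{prop}
\label{key}
For all $f,g\in\Lo$ we have $(f,g)=\int_\Omega fg\,dM$.
\end{prop}
\begin{proof}
Identify each element of $\Lo$ with the operator of multiplication by it. We first show that $p_2^\circ$ is symmetric with respect to $(\cdot,\cdot)$. Given $f,g\in\Lo$, choose $m$ and $F,G\in\Lambda_m$ with $f=F^\circ$ and $g=G^\circ$. For $k\geq2$, the Leibniz rule and \eqref{Delta} give
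\[
\Delta(p_1^kF)=\binom k2p_1^{k-2}p_2F+kp_1^{k-1}\sum_{j\geq1}jp_{j+1}\pd_jF+p_1^k\Delta F.
\]
So $(\Delta(p_1^kF))^\circ=\binom k2p_2^\circ f+kf'+f''$, where $f',f''\in\Lo$ do not depend on $k$. The same holds for $G$. Since $\Delta$ is a symmetric operator on $\Lambda_n$, for $n=m+k$ we get
\[
\Bigl\langle\tbinom k2p_2^\circ f+kf'+f'',\,g\Bigr\rangle_n=\Bigl\langle f,\,\tbinom k2p_2^\circ g+kg'+g''\Bigr\rangle_n.
\]
Divide by $\binom k2n!\,(\tau)_n$ and let $k\to\infty$. By \eqref{limitformula}, this gives $(p_2^\circ f,g)=(f,p_2^\circ g)$.

The operator $A$ is symmetric too, because its eigenspaces $W_m$ are orthogonal. From the second order part of \eqref{A} we read off
\[
[[A,p_2^\circ],p_j^\circ]=4j\,(p^\circ_{j+1}-p_2^\circ p_j^\circ),\qquad j\geq2.
\]
A double commutator of symmetric operators is symmetric, and so is a product of commuting symmetric operators. By induction every $p_j^\circ$ is symmetric, and hence so is every element of $\Lo$. In particular, $(f,g)=(fg,1)$.

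It remains to check that $(h,1)=\int h\,dM$ for $h\in W_m$. For $h=1$ both sides equal $1$. For $m>0$ the left side vanishes by orthogonality. The right side vanishes because $T(t)h=e^{-\kappa_mt}h$ and $M$ is invariant.
\end{proof}

\begin{remark}
Formula \eqref{comparison} and Proposition \ref{key} are analogous to a classical fact: on harmonic polynomials of a given degree, the Fischer product is proportional to the $L^2$ product on the sphere. Dunkl \cite{Du} proved this for weights attached to reflection groups. In the analogy, $p_1$ and $B$ correspond to $|x|^2$ and the Laplacian.
\end{remark}

\section{Expansion of the transition density}
\label{ExpansionS}

Choose a basis $\mathcal B_m$ of $W_m$ that is orthonormal for $(\cdot,\cdot)$. By Proposition \ref{key}, the union of these bases is orthonormal in $L^2(\Omega,M)$. Following \cite{Et,Ko}, we compare two families of continuous functions on $\Omega\times\Omega$:
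\[
G_m(\sigma,\omega)=\sum_{g\in\mathcal B_m}g(\sigma)g(\omega),\qquad
K_n(\sigma,\omega)=\sum_{|\lambda|=n}\frac{b_\lambda}{w_\lambda}P^\circ_\lambda(\sigma)P^\circ_\lambda(\omega).
\]
The inversion in the next proof is that of \cite[Lemma 3.3]{Et}; we verify it directly.

\begin{prop}
\label{inversion}
For $m\geq2$ we have
\[
G_m=\sum_{n=0}^ma_{mn}K_n,\qquad a_{mn}:=(-1)^{m-n}\frac{(\tau+2m-1)(\tau)_{m+n-1}}{(m-n)!}.
\]
\end{prop}
\begin{proof}
The sum $\sum u\otimes u$ over an orthonormal basis of a Euclidean space does not depend on the basis. The space $\Lo_{\leq n}$ with the product $\langle\cdot,\cdot\rangle_n$ has the orthonormal basis $(b_\lambda/w_\lambda)^{1/2}P_\lambda^\circ$, $|\lambda|=n$. By \eqref{comparison}, it also has the orthonormal basis $((n-k)!\,(\tau)_{n+k})^{-1/2}g$, where $g\in\mathcal B_k$ and $k\leq n$. Hence, at every point of $\Omega\times\Omega$,
\[
K_n=\sum_{k=0}^n\frac{G_k}{(n-k)!\,(\tau)_{n+k}}.
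\]
Substitute this into $\sum_na_{mn}K_n$. The coefficient of $G_m$ is $a_{mm}/(\tau)_{2m}=1$. For $k<m$, the coefficient of $G_k$ is
\[
\frac{\tau+2m-1}{(m-k)!}\sum_{n=k}^m(-1)^{m-n}\binom{m-k}{n-k}(\tau+n+k)_{m-k-1}.
\]
The sum is a finite difference of order $m-k$ of a polynomial in $n$ of degree $m-k-1$, so it is zero.
\end{proof}

\begin{lem}
\label{bound}
Let $s=\max(1,\theta)$ and $R=2s^2/\delta$. Then
\[
\sum_{|\lambda|=n}\frac{b_\lambda}{w_\lambda}\|P_\lambda^\circ\|_{\sup}^2\leq R^n.
\]
\end{lem}
\begin{proof}
On $\Omega$ we have $|p_k^\circ|\leq s^{k-1}$, so $\theta(p_k^\circ)^2\leq s^{2k}$. Compute $\sum u\otimes u$ for $(\Lambda_n,\langle\cdot,\cdot\rangle_\theta)$ in the normalized Jack and power sum bases, and evaluate it at $(\omega,\omega)$:
\[
\sum_{|\lambda|=n}b_\lambda P_\lambda^\circ(\omega)^2=\sum_{|\rho|=n}\frac{\theta^{l(\rho)}p_\rho^\circ(\omega)^2}{z_\rho}\leq s^{2n}\sum_{|\rho|=n}\frac1{z_\rho}=s^{2n}.
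\]
The last equality holds because $n!/z_\rho$ counts the permutations of cycle type $\rho$. Thus $b_\lambda\|P_\lambda^\circ\|_{\sup}^2\leq s^{2n}$ for each $\lambda$. Now use \eqref{weights} and the fact that $n$ has at most $2^n$ partitions.
\end{proof}

\begin{theo}[Korotkikh \cite{Ko}]
\label{result}
Let $\theta>0$, and let $(z,z')$ be in the principal or the complementary series. Put $\tau=zz'/\theta$ and $\kappa_m=m(m-1+\tau)$.

1) There is a continuous function $p(t,\sigma,\omega)$ on $\R_{>0}\times\Omega\times\Omega$ such that
\begin{equation}
\label{density}
T(t)f(\sigma)=\int_\Omega p(t,\sigma,\omega)f(\omega)\,M(d\omega)
\end{equation}
for all $f\in C(\Omega)$, $t>0$ and $\sigma\in\Omega$.

2) This function is given by
\begin{equation}
\label{series}
p(t,\sigma,\omega)=1+\sum_{n=0}^\infty\sum_{|\lambda|=n}C_n(t)\,b_\lambda\frac{P_\lambda^\circ(\sigma)P_\lambda^\circ(\omega)}{(z)_{\lambda,\theta}(z')_{\lambda,\theta}},
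\end{equation}
where
\[
C_n(t)=\sum_{m\geq\max(n,2)}e^{-\kappa_mt}(-1)^{m-n}\frac{(\tau+2m-1)(\tau)_{m+n-1}}{(m-n)!}.
\]
For every $t_0>0$, the series \eqref{series} converges absolutely in the supremum norm on $[t_0,\infty)\times\Omega\times\Omega$.
\end{theo}
\begin{proof}
Consider the triple series
\[
p(t,\sigma,\omega):=1+\sum_{m\geq2}\sum_{n=0}^m\sum_{|\lambda|=n}e^{-\kappa_mt}a_{mn}\frac{b_\lambda}{w_\lambda}P_\lambda^\circ(\sigma)P_\lambda^\circ(\omega).
\]
We have $|a_{mn}|\leq(\tau+2m)^{2m}$ and $R\geq1$. By Lemma \ref{bound}, the supremum norms of the summands on $[t_0,\infty)\times\Omega\times\Omega$ add up to at most
\begin{equation}
\label{majorant}
\sum_{m\geq2}e^{-m(m-1)t_0}(m+1)(\tau+2m)^{2m}R^m<\infty.
\end{equation}
So $p$ is continuous, and the terms may be summed in any order. Summing first over $m$ gives \eqref{series}. Summing first over $n$ and $\lambda$, we get from Proposition \ref{inversion}
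\begin{equation}
\label{spectral}
p(t,\sigma,\omega)=1+\sum_{m\geq2}e^{-\kappa_mt}G_m(\sigma,\omega).
\end{equation}

Let $g\in\mathcal B_k$. Integrating \eqref{spectral} term by term and using orthonormality in $L^2(\Omega,M)$, we obtain for every $\sigma\in\Omega$
\[
\int_\Omega p(t,\sigma,\omega)g(\omega)\,M(d\omega)=e^{-\kappa_kt}g(\sigma)=T(t)g(\sigma).
\]
These functions $g$ span $\Lo$, which is dense in $C(\Omega)$. Both sides of \eqref{density} are continuous in $f$ for the supremum norm, so \eqref{density} holds for all $f\in C(\Omega)$.
\end{proof}

\begin{remark}
In the version of \cite{Ko} that we used, the factor $b_\lambda$ is missing from the display corresponding to \eqref{series}. This is a misprint: the factor is present in the kernels $K_n^\circ$ from which the series is assembled there.
\end{remark}

\section{Moments and ergodicity}
\label{ErgodicS}

The proofs in \cite{Ko} and \cite{ZZ} take the Jack moments of $M$ as an input. Here they come out as a consequence. Define $\dim_\theta(\lambda)$ by $p_1^n=\sum_{|\lambda|=n}\dim_\theta(\lambda)P_\lambda$.

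\begin{cor}
For $|\lambda|=n$ we have
\[
\int_\Omega b_\lambda P_\lambda^\circ\,dM=\frac{\dim_\theta(\lambda)\,(z)_{\lambda,\theta}(z')_{\lambda,\theta}}{n!\,(\tau)_n}.
\]
\end{cor}
\begin{proof}
By Proposition \ref{key} and \eqref{comparison} with $g=1$, the integral is $\langle b_\lambda P_\lambda,p_1^n\rangle_*/(n!\,(\tau)_n)$.
\end{proof}

The ergodic estimate of \cite{Ko} follows in the same way as there.

\begin{cor}
Let $P(t,\sigma,\cdot)$ be the transition function of $X_{z,z',\theta}$. There is a constant $C=C(z,z',\theta)$ such that $\|P(t,\sigma,\cdot)-M\|_{\mathrm{var}}\leq Ce^{-\kappa_2t}$ for all $t\geq0$ and $\sigma\in\Omega$.
\end{cor}
\begin{proof}
For $t\geq1$, formula \eqref{spectral} gives
\[
|p(t,\sigma,\omega)-1|\leq e^{-\kappa_2(t-1)}\sum_{m\geq2}e^{-\kappa_m}\|G_m\|_{\sup},
\]
and the sum is finite by \eqref{majorant}. For $t\leq1$, the variation distance is at most $2$.
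\end{proof}

\section*{Appendix A: Comparison of conventions}

Our $\kappa_m$, $b_\lambda$ and $K_n$ are $\alpha_m$, $b_\lambda^{(\theta^{-1})}$ and $K_n^\circ$ in \cite{Ko}. Our $\theta$, $\tau$, $\Delta$ and $B$ are $\vartheta$, $\theta$, $B$ and $R$ in \cite{ZZ}, where the generator is one half of ours.

The Jack parameter in \cite{Ma} and \cite{St} is $\theta^{-1}$. After multiplication by $\theta$, \cite[Theorem 3.1]{St} says that $P_\lambda(x_1,\dots,x_N)$ is an eigenfunction of
\[
\frac12\sum_ix_i^2\frac{\pd^2}{\pd x_i^2}+\theta\sum_{i\neq j}\frac{x_i^2}{x_i-x_j}\frac{\pd}{\pd x_i}
\]
with eigenvalue $e_\lambda+\theta(N-1)|\lambda|$. In terms of power sums, the first sum, without its factor $\frac12$, is $\sum ij\,p_{i+j}\pd_i\pd_j+\sum i(i-1)p_i\pd_i$. The second sum, without its factor $\theta$, is the derivation
\[
p_k\mapsto\frac k2\sum_{i=1}^{k-1}p_ip_{k-i}-\frac{k(k-1)}2p_k+(N-1)kp_k.
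\]
So the operator equals $\Delta+\theta(N-1)E$, which gives (J3).

\end{document}
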